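# The worst case false discovery rate of the Benjamini–Hochberg procedure for correlated $t$-tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** When many coefficients or contrasts are tested in a normal linear model, the Benjamini–Hochberg (BH) procedure is routinely applied to $t$-statistics that are correlated and share one variance estimate. For a general correlation matrix, the available guarantee allows the false discovery rate (FDR) to be inflated by the logarithm of the number of tests. In this paper, we determine the true order of the inflation, and find that it is governed by the residual degrees of freedom $\nu$. There are three main results: (i) an explicit finite sample bound holds at every level, for all means and correlations, and does not involve the number of tests; (ii) at conventional levels, the worst case inflation factor has exact order $\sqrt\nu$ for two-sided tests and is asymptotic to $\sqrt\nu\log\nu/(8\sqrt\pi)$ for one-sided tests; (iii) at levels $\alpha=b^{-\nu/2}$ with $1<b<2$, the largest possible FDR itself has exact order $\alpha\sqrt\nu$. The finite sample bound extends to $F$-tests and to the false coverage rate.

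## 1 Introduction

Suppose that $m$ null hypotheses, $m_0$ of them true, are tested by the BH procedure at level $\alpha$ (Benjamini and Hochberg, 1995). For independent $p$-values, the FDR is at most $\alpha m_0/m$. In regression and the analysis of variance, however, the $p$-values come from $t$-statistics with correlated numerators and a common denominator. It is natural to ask by what factor the bound can then be exceeded.

Benjamini and Yekutieli (2001) showed that nothing is lost under a positive regression dependence condition. This covers two-sided $t$-tests with uncorrelated numerators, but not a general design. They also showed that under any dependence the factor is at most $\sum_{k\le m}1/k\approx\log m$, which cannot be improved for arbitrary $p$-values (Guo and Rao, 2008). To our knowledge, no bound free of $m$ has been published for $t$-tests with an arbitrary correlation matrix.

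For two-sided normal tests, it was long believed that no correction is needed (Reiner-Benaim, 2007; Benjamini, 2010). Dobriban (2026) recently gave a counterexample, and Lei (2026) showed that the ratio of the FDR to $\alpha$ can grow like $\sqrt{\log(1/\alpha)}$. These results concern known variance. By continuity, each counterexample persists for sufficiently large $\nu$, but this gives no information about a specified $\nu$. Under the global null hypothesis, validity is still open; see Zhang (2026).

Another approach is to change the procedure. Knockoffs (Barber and Candès, 2015), knockoff-assisted versions of BH (Sarkar and Tang, 2022) and conditional calibration (Fithian and Lei, 2022) all control the FDR in linear models. They do not describe the error rate of the ordinary BH procedure, which is our concern.

The model is given in Section 2. Section 3 presents a finite sample bound that is free of $m$. For instance, for two-sided tests with $\nu=20$ and $\alpha=0.05$, the inflation factor is at most $1.69$ for every design. Section 4 obtains the worst case growth in $\nu$, with matching lower bounds. Section 5 shows that the FDR can exceed $\alpha$ itself by a factor of order $\sqrt\nu$. Extensions appear in Section 6, and all proofs are in Section 7.

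## 2 The setup

We observe $X\sim N_m(\mu,\sigma^2\Sigma)$, where $\Sigma$ is a correlation matrix, and an independent $S$ with $\nu S^2/\sigma^2\sim\chi^2_\nu$. The test statistics are $X_i/S$, so we may take $\sigma=1$. Let $d$ be the number of sides:

- if $d=2$, we test $H_i:\mu_i=0$ at a level $\alpha\in(0,1)$;
- if $d=1$, we test $H_i:\mu_i\le0$ at a level $\alpha\in(0,1/2)$.

Let $u(x)$ be $d$ times the probability that a $t_\nu$ variable exceeds $x$, and let $t(\cdot)$ be the inverse of $u(\cdot)$. The $p$-values are $p_i=u(|X_i|/S)$ if $d=2$ and $p_i=u(X_i/S)$ if $d=1$. Put
$$c_k=k\alpha/m,\qquad t_k=t(c_k),\qquad t_\alpha=t(\alpha).$$
The BH procedure rejects those $H_i$ with $p_i\le c_R$, where $R$ is the largest $k\ge0$ such that at least $k$ of the $p$-values are at most $c_k$. The FDR is the expected proportion of true null hypotheses among those rejected, with $0/0=0$.

The *worst case inflation factor* is
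$$\Gamma_d(\alpha,\nu)=\sup\frac{\mathrm{FDR}}{\alpha m_0/m},$$
where the supremum is over all $m$, $\mu$ and $\Sigma$ with $m_0\ge1$.

**Remark 2.1.** Singular matrices $\Sigma$ are allowed, but they do not affect the supremum. Indeed, each event $\{p_i=c_k\}$ has probability zero, so the FDR is continuous in $\Sigma$. Every positive definite $\Sigma$ is the correlation matrix of the least squares estimates for some design with $m$ columns and $m+\nu$ rows. Thus, $\Gamma_d$ is also the worst case over regression problems.

The following notation is used throughout:
$$g=\sqrt{\frac{\nu+1}{\pi}},\qquad v(x)=\sqrt{\frac{\nu}{\nu+x^2}},\qquad \psi(x)=x\,v(x),$$
$$\Lambda(x)=\log\frac{\nu+x^2}{2x\sqrt\nu}\quad(0<x\le\sqrt\nu),\qquad \Lambda(x)=0\quad(x\ge\sqrt\nu).$$
Note that $\psi$ is increasing, while $v$ and $\Lambda$ are nonincreasing.

Fix an index $i$, and define
$$Z=X_i-\mu_i,\qquad T=Z/S,\qquad Q^2=(Z^2+\nu S^2)/\nu .$$
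For $j\ne i$, let $\rho_j=\Sigma_{ij}$ and $W_j=X_j-\rho_jZ$. The vector $W$ is independent of $(Z,S)$. By Basu's theorem, the sum of squares $\nu Q^2\sim\chi^2_{\nu+1}$ is independent of $T$. Guo and Romano (2017) and Fithian and Lei (2022) use this independence to condition on sums of squares in multiple testing. We will also use the fact that a small rescaling of $Q$ changes its distribution very little.

Fix $W$ and the sign $\omega$ of $Z$; if $d=1$, only $\omega=+1$ is needed. A *point* $(q,u)$ stands for the outcome $Q=q$, $|T|=x=t(u)$. At this point, $|Z|$ and $S$ take the values
$$z=q\,\psi(x),\qquad s=q\,v(x).$$
The numerator of the $j$th test is $Y_j(z)=|W_j+\omega\rho_jz|$ if $d=2$, and $Y_j(z)=W_j+\rho_jz$ if $d=1$. We say that rank $k$ is *passed* if $Y_j(z)\ge t_ks$ for at least $k-1$ indices $j\ne i$. Let $K$ be the largest rank passed, and let $\tau(q,u)=c_K$. Finally, define
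$$I^\omega=\int_0^\alpha E\left[\frac{1\{\tau(Q,u)\ge u\}}{\tau(Q,u)}\right]du ,$$
where the expectation is over $Q$ alone.

**Lemma 2.1.** *If $H_i$ is true, then*
$$E\left[\frac{1\{H_i\text{ rejected}\}}{R}\right]\le\frac{\alpha}{m}\,E\left[\frac1d\sum_\omega I^\omega\right],$$
*with equality if $\mu_i=0$.*

The FDR is the sum of the left side over the true null hypotheses. Our upper bounds on $d^{-1}\sum_\omega I^\omega$ will hold for every value of $W$.

## 3 Finite sample analysis of the FDR

**Theorem 3.1.** *Suppose $|\Sigma_{ij}|\le\kappa$ for all $i\neq j$. Then, for every $m$ and $\mu$,*
$$\mathrm{FDR}\le C_\kappa(\alpha,\nu)\,\frac{\alpha m_0}{m},$$
*where*
$$C_\kappa(\alpha,\nu)=1+\sqrt{\frac{\nu+1}{\pi}}\;\log\frac{\sqrt{(\kappa^2\nu+t_\alpha^2)(\nu+t_\alpha^2)}}{(1+\kappa)\,t_\alpha\sqrt\nu}$$
*if $t_\alpha^2<\kappa\nu$, and $C_\kappa(\alpha,\nu)=1$ otherwise. In particular,*
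$$\Gamma_d(\alpha,\nu)\le1+g\,\Lambda(t_\alpha).$$

Table 3.1 gives some values. The case $\kappa=1$ covers every design, and $\kappa=1/2$ covers all pairwise comparisons in a balanced one-way layout. By comparison, the harmonic factor is $5.19$ for $m=100$ and $7.49$ for $m=1000$.

| $\nu$ | 10 | 15 | 20 | 30 | 50 |
|---|---|---|---|---|---|
| $\kappa=1$ | 1.12 | 1.39 | 1.69 | 2.34 | 3.60 |
| $\kappa=1/2$ | 1.01 | 1.07 | 1.20 | 1.55 | 2.37 |

*Table 3.1: The factor $C_\kappa(0.05,\nu)$ for two-sided tests, rounded up.*

**Remark 3.1.** The factor $C_1(\alpha,\nu)$ is nondecreasing in $\alpha$. Therefore, BH applied at level $\alpha/C_1(\alpha,\nu)$ controls the FDR at level $\alpha$, whatever the design and the number of tests. With $\nu=20$, a two-sided level of $0.029$ ensures $\mathrm{FDR}\le0.05$. The Benjamini–Yekutieli correction requires a level of $0.0096$ when $m=100$.

## 4 The worst case inflation

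We now let $\nu\to\infty$. The level $\alpha$ may depend on $\nu$, subject to the following condition.

**Assumption A:** $\limsup_{\nu\to\infty}t_\alpha^2/\nu<1$.

If $t_\alpha^2/\nu\to y$, then $\alpha=(1+y)^{-\nu/2}e^{o(\nu)}$. So Assumption A holds for every fixed level, and for $\alpha=b^{-\nu/2}$ with $1<b<2$. If $b>2$, Theorem 3.1 shows that there is no inflation for large $\nu$.

### 4.1 One-sided tests

**Theorem 4.1.** *Let $t_*=\max(t_\alpha,\nu^{1/4})$. Under Assumption A,*
$$\Gamma_1(\alpha,\nu)\sim\frac12\sqrt{\frac{\nu}{\pi}}\;\log\frac{\nu+t_*^2}{2t_*\sqrt\nu}.$$
*In particular, for every fixed $\alpha$,*
$$\Gamma_1(\alpha,\nu)\sim\frac{\sqrt\nu\,\log\nu}{8\sqrt\pi}.$$

### 4.2 Two-sided tests

For two-sided tests, the logarithm disappears.

**Theorem 4.2.**

*(i) There is an absolute constant $C$ such that $\Gamma_2(\alpha,\nu)\le C\sqrt\nu$ for all $\alpha$ and $\nu$.*

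*(ii) Under Assumption A with $\alpha\le1/2$, we have $\liminf\Gamma_2(\alpha,\nu)/\sqrt\nu>0$.*

*(iii) If $t_\alpha^2/\nu\to y$ with $7-4\sqrt3\le y<1$, then*
$$\Gamma_2(\alpha,\nu)\sim\frac14\sqrt{\frac{\nu}{\pi}}\;\log\frac{1+y}{2\sqrt y}.$$

**Remark 4.1.** Inflation is caused by statistics that lose significance as a null statistic becomes more extreme. With two-sided tests, such a statistic eventually regains significance in its other tail, which explains (i). It is also harmful for only one sign of the null statistic, which explains why the constant in (iii) is half that in Theorem 4.1. For $y<7-4\sqrt3\approx0.072$, which includes fixed levels, we obtain the order of $\Gamma_2$ but not its leading constant.

## 5 Exceeding the nominal level

The lower bounds in Section 4 use a single true null hypothesis, so they do not show that the FDR exceeds $\alpha$. The next result does.

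**Theorem 5.1.** *Let $d\in\{1,2\}$, and suppose $t_\alpha^2/\nu\to y\in(0,1)$. There are positive constants $c(y)$ and $C(y)$ such that, for all large $\nu$,*
$$c(y)\,\alpha\sqrt\nu\ \le\ \sup_{m,\mu,\Sigma}\mathrm{FDR}\ \le\ C(y)\,\alpha\sqrt\nu .$$

**Remark 5.1.** In our example, the true null statistics load on a common factor, and a few false null statistics steer the rejection threshold. This device is taken from Dobriban (2026) and Lei (2026). Here the threshold must also be steered in the presence of a random denominator. Since $\sqrt\nu$ has the order of $\sqrt{\log(1/\alpha)}$ in this regime, the lower bound has the same order as Lei's. The matching upper bound holds for all correlation matrices. We do not determine the largest FDR at a fixed $\alpha$ and $\nu$.

## 6 Extensions

After two-sided BH testing, Benjamini and Yekutieli (2005) report the interval $X_i\pm t_RS$ for each rejected hypothesis. The false coverage rate is the expected proportion of reported intervals that miss their parameter.

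**Corollary 6.1.** *Under the conditions of Theorem 3.1, the false coverage rate is at most $C_\kappa(\alpha,\nu)\,\alpha$.*

Next, let $X_1,\ldots,X_m$ be jointly normal vectors with $X_i\sim N_n(\mu_i,\sigma^2I)$, independent of $S$. Test $\mu_i=0$ using the $F$-statistic $\|X_i\|^2/(nS^2)$. Suppose all canonical correlations between distinct $X_i$ and $X_j$ are at most $\kappa$.

**Corollary 6.2.** *The bound of Theorem 3.1 holds for these $F$-tests, with $\nu+1$ replaced by $\nu+n$, and with $t_\alpha^2$ equal to $n$ times the upper $\alpha$ quantile of $F_{n,\nu}$.*

## 7 Technical Details

**Proof of Lemma 2.1:** The rank $K$ is the number of rejections made when $p_i$ is replaced by zero. This replacement does not change the number of $p$-values at most $c_k$ whenever $c_k\ge p_i$. Hence, $H_i$ is rejected if and only if $p_i\le c_K$, and in that case $R=K$.

Let $p$ be the $p$-value computed from $T$. Under $H_i$ we have $p\le p_i$, with equality if $\mu_i=0$. So the left side is at most $(\alpha/m)E[1\{p\le\tau\}/\tau]$, with equality if $\mu_i=0$. Now condition on $W$, $\omega$ and the uniform variable $p$, and use the independence of $W$, $T$ and $Q$. ∎

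### 7.1 The finite sample bound

We begin with some facts about the distributions of $Q$ and $T$.

**Lemma 7.1.**

*(i) If $0\le\phi\le1$ and $\lambda\ge0$, then $E\phi(Q)\ge E\phi(Qe^{-\lambda})-g\lambda$.*

*(ii) As $\nu\to\infty$, the density of $\log Q$ is $(1+o(1))g$ uniformly on any interval $[-o(\nu^{-1/2}),o(\nu^{-1/2})]$.*

*(iii) The function $H(x)=-xu'(x)/u(x)$ satisfies*
$$\frac{(\nu+1)x^2}{\nu+x^2}-1\le H(x)\le\nu,\qquad x>0 .$$

**Proof of Lemma 7.1:** The density $f$ of $\log Q$ is proportional to $\exp\{(\nu+1)w-\nu e^{2w}/2\}$. It is unimodal, with maximum $2a^ae^{-a}/\Gamma(a)$, where $a=(\nu+1)/2$. By Stirling's bounds, this maximum is at most $g$ and is asymptotic to $g$. A shift by $\lambda$ changes the distribution by at most $\frac\lambda2\int|f'|\le g\lambda$ in total variation, which proves (i). The mode is $O(1/\nu)$, and $(\log f)''=O(\nu)$ near it, which proves (ii).

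For (iii), write $u(x)=d\int_1^\infty xf_\nu(xw)\,dw$, where $f_\nu$ is the $t_\nu$ density. The derivative of $-\log\{xf_\nu(xw)\}$ with respect to $\log x$ is $(\nu+1)x^2w^2/(\nu+x^2w^2)-1$. This lies between the stated bounds, and $H(x)$ is a weighted average of it. ∎

For $a>0$ and $\kappa\ge0$, define
$$\ell(x)=\ell_{a,\kappa}(x)=\log\{(\kappa x+a)v(x)\},\qquad x\ge a .$$
This function increases up to $x^*=\max(a,\kappa\nu/a)$ and then decreases. Put $\bar\ell(x)=\ell(\min(x,x^*))$. The next lemma shows how to increase $|T|$ without losing other rejections.

**Lemma 7.2.** *Let $a\le x\le x'$ and $\lambda=\{\ell(x')-\ell(x)\}_+$, so that $\lambda\le\bar\ell(x')-\bar\ell(x)$. Let $(z,s)$ and $(z',s')$ correspond to the points $(q,u(x))$ and $(qe^{-\lambda},u(x'))$. Then $z'\ge z$ and $s'\le s$. Moreover, if $t_k\ge a$, $Y_j(z)\ge t_ks$ and*
$$Y_j(z')\ge Y_j(z)-\kappa(z'-z),\tag{1}$$
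*then $Y_j(z')\ge t_ks'$.*

**Proof of Lemma 7.2:** Clearly $s'\le s$. If $\lambda=0$, then $z'\ge z$ because $\psi$ is increasing. If $\lambda>0$, then $z'/z=(\kappa+a/x)/(\kappa+a/x')\ge1$.

Since $\kappa z+as=qe^{\ell(x)}$, the choice of $\lambda$ gives $\kappa z'+as'\le\kappa z+as$. Thus $\kappa(z'-z)\le a(s-s')\le t_k(s-s')$, and the last claim follows from (1). ∎

The following lemma converts such moves into bounds on the FDR.

**Lemma 7.3.** *Let $\tilde\tau(q,u)$ be positive and measurable, and put $J(u)=E[1\{\tilde\tau(Q,u)\ge u\}/\tilde\tau(Q,u)]$. Let $h>0$ and $0\le\delta<1$ satisfy*
$$\beta:=1-\frac{e^{-h}}{1-\delta}>0 .$$
*Suppose that for each $u\in[u_-,u_+]$ there is $\lambda(u)\ge0$ such that, for all $q$ outside a set of $Q$-probability at most $\eta$,*
$$\tilde\tau(q,u)\ge u\quad\Longrightarrow\quad\tilde\tau(qe^{-\lambda(u)},ue^{-h})\ge(1-\delta)\,\tilde\tau(q,u).$$
*Then*
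$$\beta\int_{u_-}^{u_+}J(u)\,du\le h+\int_{u_-}^{u_+}\{g\lambda(u)+\eta\}\frac{du}{u}.$$

**Proof of Lemma 7.3:** Let $\Phi(u)=E\{1-u/\tilde\tau(Q,u)\}_+$, which lies in $[0,1]$. If $\tilde\tau\ge u$ and $\tilde\tau'\ge(1-\delta)\tilde\tau$, then
$$1-\frac{ue^{-h}}{\tilde\tau'}\ \ge\ \Big(1-\frac u{\tilde\tau}\Big)+\beta\,\frac u{\tilde\tau},$$
and the right side lies in $[0,1]$. By Lemma 7.1(i),
$$\Phi(ue^{-h})\ge\Phi(u)+\beta uJ(u)-g\lambda(u)-\eta .$$
Integrate with respect to $du/u$. For any bounded measurable $\phi$,
$$\int_{u_-}^{u_+}\{\phi(ue^{-h})-\phi(u)\}\frac{du}u=\int_{u_-e^{-h}}^{u_-}\phi(u)\frac{du}u-\int_{u_+e^{-h}}^{u_+}\phi(u)\frac{du}u\le h\,(\sup\phi-\inf\phi),\tag{2}$$
where the extremes are taken over $[u_-e^{-h},u_+]$. Taking $\phi=\Phi$ completes the proof. ∎

For $a\le t_1$, let $\tau_a(q,u)$ be the largest $c_k$ such that rank $k$ is passed and $t_k\ge a$. It is well defined because rank 1 is always passed. Let $J_a$ be the function $J$ of Lemma 7.3 for $\tilde\tau=\tau_a$. For $a>t_1$, put $J_a=0$. Note that $\tau=\tau_a$ whenever $\tau\le u(a)$.

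**Lemma 7.4.** *If $|\rho_j|\le\kappa$ for all $j\neq i$, then for $t_\alpha\le a<b\le\infty$,*
$$\int_{u(b)}^{u(a)}J_a(u)\,du\le1+g\sup_{a\le x\le b}\{\ell_{a,\kappa}(x)-\ell_{a,\kappa}(a)\}.$$

**Proof of Lemma 7.4:** Condition (1) holds for every $j$. By Lemma 7.2, Lemma 7.3 applies to $\tau_a$ with $\delta=\eta=0$, any $h>0$, and
$$\lambda(u)\le\bar\ell(t(ue^{-h}))-\bar\ell(t(u)).$$
For finite $b$, apply (2) to $\phi(u)=\bar\ell(t(u))$ and let $h\to0$, noting that $h/\beta\to1$. The case $b=\infty$ follows by monotone convergence. ∎

**Proof of Theorem 3.1:** Take $a=t_\alpha$ and $b=\infty$ in Lemma 7.4, so that the left side is $I^\omega$. If $a^2\ge\kappa\nu$, the supremum is zero. Otherwise, it is attained at $x=\kappa\nu/a$, where $(\kappa x+a)v(x)=\sqrt{\kappa^2\nu+a^2}$. In both cases $I^\omega\le C_\kappa(\alpha,\nu)$. Now apply Lemma 2.1. ∎

**Proof of Corollary 6.1:** If the $i$th interval is reported and misses $\mu_i$, then $R=K$ and $|T|\ge t_K$. The contribution of $i$ is therefore at most the right side in Lemma 2.1, whatever the value of $\mu_i$. Sum over all $i$. ∎

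**Proof of Corollary 6.2:** For a true $H_i$, write $X_i=z\omega$ with $z=\|X_i\|$. Write $X_j=W_j+B_jX_i$, where $W$ is independent of $X_i$ and $B_j$ has operator norm at most $\kappa$. The direction $\omega$, the ratio $z/S$ and $\nu Q^2=z^2+\nu S^2\sim\chi^2_{\nu+n}$ are independent.

Given $W$ and $\omega$, the functions $Y_j(z)=\|W_j+zB_j\omega\|$ satisfy (1). Lemma 7.1(i) holds with $g=\sqrt{(\nu+n)/\pi}$. Hence the proof of Theorem 3.1 applies, with $u(x)=P(z/S\ge x)$. ∎

### 7.2 Asymptotic upper bounds

Fix $0<\varepsilon\le1/100$. In this subsection $\nu$ is large, depending only on $\varepsilon$, and $t_*<\sqrt\nu$. Put
$$x_n=t_*(1+\varepsilon)^n,\qquad u_n=u(x_n),$$
and let $N$ be the first index with $x_N\ge\sqrt\nu$. Since $\log(\sqrt\nu/t_*)\le\Lambda(t_*)+\log2$,
$$N=O\big(\{1+\Lambda(t_*)\}/\varepsilon\big).\tag{3}$$
By Lemma 7.1(iii),
$$\sqrt\nu/2\le H(x)\le\nu\qquad\text{for }x\ge t_*.\tag{4}$$

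For $0\le n<N$, let $I_n^\omega$ be the part of $I^\omega$ that comes from $u_{n+1}<\tau\le u_n$. We call this *block $n$*.

Consider first the two remaining parts of $I^\omega$. The part with $\tau\le u_N$ is at most 1, by Lemma 7.4 with $a=x_N$ and $\kappa=1$. The part with $\tau>u_0$ is absent unless $t_\alpha<\nu^{1/4}$. In that case, it is at most
$$\int_0^1\frac{du}{\max(u,u_0)}=1+\log(1/u_0)=O(\sqrt\nu),$$
because $u_0\ge P(Z\ge\nu^{1/4})P(S\le1)$. Thus,
$$I^\omega\le\sum_{n<N}I_n^\omega+1+O(\sqrt\nu)\,1\{t_\alpha<\nu^{1/4}\}.\tag{5}$$

Three definitions are needed.

- A point $(q,u)$ is *typical* for block $n$ if $|q-1|\le\varepsilon$ and $u_{n+1}\le u\le u_n$.
- Block $n$ is *saturated* if $\tau>u_n$ at all of its typical points.
- For $d=2$, an index $j$ is *$\kappa$-exposed* in block $n$ if $\omega\rho_jW_j<0$, $|\rho_j|>\kappa$ and
$$\frac{(1+\kappa)(1-\varepsilon)}{1+\varepsilon}\,\psi(x_n)\le|W_j|\le4x_n .\tag{6}$$

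**Lemma 7.5.**

*(i) For every block, $I_n^\omega\le2+\frac g2\{\Lambda(x_n)-\Lambda(x_{n+1})\}+g\varepsilon^2/8$.*

*(ii) If block $n$ is saturated, then $I_n^\omega\le2$.*

*(iii) If $d=2$ and at most $mu_{n+2}/\alpha$ indices are $\kappa$-exposed in block $n$, then $I_n^\omega\le3+5g\kappa\varepsilon$.*

**Proof of Lemma 7.5:** The range $u<u_{n+1}$ contributes at most 1 to $I^\omega_n$, so
$$I_n^\omega\le1+\int_{u_{n+1}}^{u_n}J_{x_n}(u)\,du .\tag{7}$$
For $a=x_n\le x\le x_{n+1}$, direct computation gives
$$\ell_{a,1}(x)-\ell_{a,1}(a)=\frac12\Lambda(a)-\frac12\log\frac{\nu+x^2}{2x\sqrt\nu}+\log\frac{x+a}{2\sqrt{xa}}\le\frac12\{\Lambda(x_n)-\Lambda(x_{n+1})\}+\frac{\varepsilon^2}8 .$$
Hence (i) follows from (7) and Lemma 7.4.

Let $\eta=P(|Q-1|>\varepsilon)$, which is exponentially small in $\nu$. By (4), $\log(u_n/u_{n+1})\le\nu$. In a saturated block, typical points contribute nothing, so $I_n^\omega\le1+\eta\nu$. This proves (ii).

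For (iii), let $\delta=(1+\varepsilon)^{-\sqrt\nu/2}$ and $\zeta=-\nu\log(1-\delta)$. By (4), $u_{n+2}\le\delta u_{n+1}$. Start from a typical point $(q,u)$ at which $\tau_{x_n}=c_k\ge u$. Then $x_n\le t_k\le x_{n+1}$, and the number $D$ of exposed indices satisfies $D\le\delta k$. We make two moves.

*First move.* Go from $u$ to $u/e$ as in Lemma 7.2, with $a=x_n$. By (4), the new value of $|T|$ is at most $x_{n+2}$. We claim that every unexposed $j$ with $Y_j(z)\ge t_ks$ also has $Y_j(z')\ge t_ks'$.

If $\omega\rho_jW_j\ge0$, or $|\rho_j|\le\kappa$, or $|\rho_j|z\ge|W_j|$, then (1) holds and the claim follows. Otherwise, $Y_j(z)=|W_j|-|\rho_j|z$, and so
$$|W_j|\ge t_ks+\kappa z\ge(1+\kappa)x_ns .$$
Since $s\ge(1-\varepsilon)v(x_n)/(1+\varepsilon)$, the lower inequality in (6) holds. As $j$ is unexposed, we must have $|W_j|>4x_n$. Now $s'\le s\le1+\varepsilon$, so $z'\le2x_n$ and $t_ks'\le2x_n$. Therefore $Y_j(z')\ge|W_j|-z'\ge t_ks'$, as claimed.

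*Second move.* Keep $z'$ fixed, and decrease $s'$ until the $p$-value has been multiplied by $e^{-\zeta}$. By (4), this multiplies every statistic by a common factor between $(1-\delta)^{-1}$ and $e^\zeta$. It lowers $\log q$ by an amount in $[0,\zeta]$ that depends only on $u$. Also, (4) gives $t_{k-D}\le t_k/(1-\delta)$. Thus rank $k-D$ is now passed, and $\tau_{x_n}\ge(1-\delta)c_k$.

We may therefore apply Lemma 7.3 with $h=1+\zeta\to1$ and $\beta\to1-1/e$. By (2), the first move contributes at most
$$\bar\ell(x_{n+2})-\ell(x_n)\le\log\frac{\kappa x_{n+2}+x_n}{\kappa x_n+x_n}\le3\kappa\varepsilon$$
to $\int\lambda(u)\,du/u$. The second move and the atypical points add at most $(g\zeta+\eta)\nu=o(1)$ to the bound in Lemma 7.3. Now (iii) follows from (7). ∎

**Proof of Theorem 4.2(i):** By Theorem 3.1, we may assume $t_\alpha<\sqrt\nu$. Splitting $I^\omega$ at $\tau=u(\sqrt\nu)$, as in the proof of (5), gives $\Gamma_2\le2+\log\{1/u(\sqrt\nu)\}$ for every $\alpha$. So it suffices to treat large $\nu$.

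Take $\varepsilon=1/100$, so that $N=O(\log\nu)$, and fix $W$ and $\omega$. Saturated blocks contribute at most $2N$. If some block is unsaturated, let $n'$ be the last one. There are $O(1)$ blocks with $x_{n'}/10<x_n\le x_{n'}$, and each contributes $O(g)$ by Lemma 7.5(i).

Now suppose $x_n\le x_{n'}/10$, and put $\kappa_n=10x_n/x_{n'}$. At a typical point of block $n'$, we have $s\ge1/2$ and $z\ge x_{n'}s$. So at such a point, any index that is $\kappa_n$-exposed in block $n$ satisfies
$$Y_j(z)\ge\kappa_nx_{n'}s-4x_n\ge2x_ns\ge x_{n+2}s .$$
If there were more than $mu_{n+2}/\alpha$ such indices, rank $\lceil mu_{n+2}/\alpha\rceil$ would be passed at all these points. Since $u_{n+2}>u_{n'}$, block $n'$ would be saturated, a contradiction.

Hence Lemma 7.5(iii) gives $I_n^\omega\le3+5g\kappa_n\varepsilon$. The $\kappa_n$ form a geometric sequence bounded by 1, so $\sum\kappa_n\varepsilon=O(1)$. By (5), $I^\omega=O(\sqrt\nu)$, and Lemma 2.1 completes the proof. ∎

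**Lemma 7.6.** *Under Assumption A, $\ \Gamma_d(\alpha,\nu)\le(1+o(1))\,g\Lambda(t_*)/(2d)$.*

**Proof of Lemma 7.6:** Write $L=\Lambda(t_*)$, which is bounded away from zero. If $t_\alpha<\nu^{1/4}$, then $L\sim\frac14\log\nu$. So the last two terms of (5) are always $o(gL)$. By (3) and Lemma 7.5(i),
$$I^\omega\le\{1+O(\varepsilon)+o(1)\}\,gL/2 .\tag{8}$$
Since $\varepsilon$ is arbitrary, this settles the case $d=1$.

For $d=2$, we show that $I^++I^-$ also obeys the bound (8). Fix $W$. Let $M_\omega(k)$ be the number of $j$ with $\omega\rho_jW_j<0$ and $|W_j|\ge(1+\varepsilon)\psi(t_k)$. Let $k_\omega$ be the largest $k\le m$ with $M_\omega(k)\ge k-1$. By symmetry, assume $k_+\ge k_-$. There are three kinds of blocks.

(a) *Blocks with $x_n>t_{k_+}$.* For $\omega=-1$, each index counted by $M_+(k_+)$ has $Y_j(z)\ge|W_j|$. At a typical point, $t_{k_+}s\le(1+\varepsilon)\psi(t_{k_+})$, so rank $k_+$ is passed. Thus the block is saturated for $\omega=-1$, and $I_n^-\le2$. We bound $I_n^+$ by Lemma 7.5(i).

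(b) *Blocks with $x_{n+2}<t_{k_+}$.* Let $k=\lceil mu_{n+2}/\alpha\rceil$. Then $t_k\le x_{n+2}$, and so $k>k_+\ge k_-$. Take $\kappa=8\varepsilon$. Since $(1+8\varepsilon)(1-\varepsilon)\ge(1+\varepsilon)^4$, every exposed index has
$$|W_j|\ge(1+\varepsilon)^3\psi(x_n)\ge(1+\varepsilon)\psi(t_k).$$
For either sign, the number of exposed indices is therefore at most $M_\omega(k)<k-1<mu_{n+2}/\alpha$. By Lemma 7.5(iii), $I_n^\pm\le3+40g\varepsilon^2$.

(c) *The remaining blocks.* There are at most three, and each has $I_n^\pm\le2+g\varepsilon$ by Lemma 7.5(i).

Adding these bounds gives
$$\sum_{n<N}(I_n^++I_n^-)\le gL/2+O\{N(1+g\varepsilon^2)\}+O(g\varepsilon).$$
The result follows from (3), (5) and Lemma 2.1. ∎

### 7.3 Lower bounds

**Proof of Theorem 4.1:** In view of Lemma 7.6, only the lower bound is needed. Let $a=\max(t_\alpha,\nu^{1/4}\log\nu)$ and $b=(1-\varepsilon)\sqrt\nu$, where $\varepsilon>0$ is small and fixed. Then $\Lambda(a)\sim\Lambda(t_*)$.

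Put $k_0=\lfloor mu(a)/\alpha\rfloor$ and $k_1=\lceil mu(b)/\alpha\rceil$. For each $\nu$, take $m$ so large that $t_{k_0}$ and $t_{k_1}$ are within $1/\nu$ of $a$ and $b$, and
$$w_k:=\tfrac12\{\Lambda(t_{k+1})-\Lambda(t_k)\}\le1/\nu\qquad(k_1\le k<k_0).$$
With $Z$ standard normal, define
$$X_1=Z,\qquad X_j=2\psi(t_{\max(j,k_1)})-Z\quad(2\le j\le k_0),\qquad X_j=1-Z\quad(j>k_0).$$
Only $H_1$ is true. When $Z>1$, the last group is not significant, so no rank above $k_0$ is passed. The means in the middle group are nonincreasing in $j$. Hence, for $k_1\le k\le k_0$, rank $k$ is passed exactly when $X_k\ge t_kS$. Equivalently,
$$\log Q\le G(T,t_k),\qquad\text{where}\quad G(x,r)=\log\frac{2\psi(r)}{(x+r)v(x)} .$$
We have $G(r,r)=0$ and $|\partial G/\partial\log x|\le1$. Moreover, for $r\le\min(x,\sqrt\nu)$,
$$\frac{\partial G}{\partial r}=\frac{\nu}{r(\nu+r^2)}-\frac1{x+r}\ge\frac{\nu-r^2}{2r(\nu+r^2)}=-\frac12\Lambda'(r).\tag{9}$$

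Let $\gamma=\nu^{1/4}/a$, which tends to zero. For $k_1\le k<k_0$, let $E_k$ be the event
$$0\le\log(T/t_k)\le\gamma/\sqrt\nu,\qquad G(T,t_k)-w_k<\log Q\le G(T,t_k).$$
On $E_k$ we have $\log Q=o(\nu^{-1/2})$, and hence $Z>1$. Rank $k$ is passed on $E_k$, and by (9) no larger rank is. So $H_1$ is rejected and $R=k$.

By Lemma 7.1(iii), $H(x)\ge a^2/2-1$ for $x\ge a$. Given $T\ge t_k$, the first condition in $E_k$ therefore fails with probability at most $\exp\{-(a^2/2-1)\gamma/\sqrt\nu\}$, which tends to zero. Since $Q$ is independent of $T$, Lemma 7.1(ii) yields
$$P(E_k\mid T\ge t_k)\ge(1-o(1))\,g\,w_k ,$$
uniformly in $k$. As $P(T\ge t_k)=k\alpha/(dm)$,
$$\frac{\mathrm{FDR}}{\alpha/m}\ge\frac m\alpha\sum_k\frac{P(E_k)}k\ge(1-o(1))\frac{g}{2d}\{\Lambda(a)-\Lambda(b)\}.\tag{10}$$
Here $d=1$. Letting $\varepsilon\to0$ completes the proof. ∎

**Proof of Theorem 4.2(ii) and (iii):** The upper bound in (iii) is Lemma 7.6. For the lower bound, use the preceding example with $d=2$ and $a=t_\alpha$. Then $k_0=m$, and the last group is empty.

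The argument for (10) is unchanged, provided that on $E_k$ no statistic in the middle group is significant in its lower tail at a rank up to $k_0$. For this it suffices that $Z-aS<2\psi(a)$. Writing $T=\sqrt\nu\tan\theta$ and $a=\sqrt\nu\tan\theta_0$, this condition becomes
$$Q\sin(\theta-\theta_0)<\sin2\theta_0 .\tag{11}$$
On $E_k$, we have $Q=1+o(1)$ and $\theta\le\arctan(1-\varepsilon)+o(1)$. Since $\tan^2(\pi/12)=7-4\sqrt3$, we also have $\theta_0\ge\pi/12-o(1)$. So the left side of (11) stays below $1/2$ by a fixed margin, while the right side is at least $1/2-o(1)$. Thus (10) holds, and letting $\varepsilon\to0$ proves (iii).

For (ii), take $a=\max(t_\alpha,\sqrt\nu/2)$, so that (11) again holds. For all $j>k_0$, set $X_j=t_\alpha/4+\xi$, where $\xi$ is a single standard normal variable independent of $(Z,S)$. On $E_k$ we have $S\ge1/2$, so this group is not significant if $|\xi|<t_\alpha/4$. Since $\alpha\le1/2$, we have $t_\alpha\ge0.67$, and this event has probability at least an absolute constant $c>0$. Hence (10) holds with an extra factor $c$. For small $\varepsilon$, Assumption A ensures that $\Lambda(a)-\Lambda(b)$ is bounded away from zero. ∎

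**Proof of Theorem 5.1:** The upper bound follows from Theorem 3.1. For the lower bound, fix $r\in(y,1)$, and then fix $\varepsilon>0$ such that
$$e^\varepsilon\le2,\qquad e^{4\varepsilon}y<r,\qquad 2\varepsilon<\frac{(1-r^2)y}{2(1+y)} .\tag{12}$$
The constants $A$ and $M$ will be chosen below, in that order. In this proof, let $x_n=e^\varepsilon t_\alpha+nM$ and $u_n=u(x_n)$, for those $n\ge0$ with $x_n\le e^{2\varepsilon}t_\alpha$. The number $N$ of such indices has order $\sqrt\nu$. On this range $H$ has order $\nu$, by Lemma 7.1(iii). Consequently, uniformly in $n$,
$$u_0/\alpha\to0,\qquad u_{n+1}/u_n\to0,\qquad t(4u_n)=x_n-o(1).$$

Let $Z,\xi_1,\xi_2,\ldots$ be independent standard normal variables. For each $n$, group $n$ consists of $\lceil mu_n/\alpha\rceil$ false null hypotheses, all with numerator
$$b_n-Z,\qquad\text{where}\quad b_n=(1+r)\psi(x_n)+2A .$$
All other hypotheses are true, with $X_i=rZ+\sqrt{1-r^2}\,\xi_i$. We fix a large $\nu$ and let $m\to\infty$. Eventually, at least half of the hypotheses are true, and groups $n,n+1,\ldots$ have total size at most $2mu_n/\alpha$.

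*The false discovery proportion.* Let $E_n$ be the event that group $n$ has $p$-value at most $u_n$, while each group $l<n$ has $p$-value above $4u_l$. These events are disjoint, and $c_R\ge u_n$ on $E_n$.

Suppose that $E_n$ occurs and fewer than half of the rejections are false. Let $l$ be the smallest index of a rejected group. Then $R/2<2mu_l/\alpha$, so $c_R<4u_l$. As group $l$ is rejected, the definition of $E_n$ forces $l\ge n$. Therefore $R<4mu_n/\alpha$.

Let $H_1$ be one of the true hypotheses, and put $F_n=P(p_1\le u_n\mid Z,S)$. By the conditional law of large numbers and Fatou's lemma,
$$\liminf_{m\to\infty}\mathrm{FDR}\ge\sum_nE\left[\min\Big(\frac12,\frac{\alpha F_n}{8u_n}\Big)1_{E_n}\right]\ge\frac{\alpha}{8d}\sum_nP\Big(E_n,\ F_n\le\frac{u_n}\alpha\ \Big|\ \frac{X_1}S\ge x_n\Big).\tag{13}$$
It remains to show that each probability on the right is at least $1/2$.

*The conditional distribution of $(Z,S)$.* Define $T$ and $Q$ from $X_1$ and $S$. Given $T\ge x_n$, we have $\log(T/x_n)=O_P(1/\nu)$, and $Q=1+O_P(\nu^{-1/2})$ by independence. Also, $Z-rX_1$ is independent of $(X_1,S)$. So there is a constant $A$, not depending on $M$, such that with conditional probability at least $1/2$,
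$$|Z-r\psi(x_n)|\le A,\qquad|S-v(x_n)|\le A/\sqrt\nu .\tag{14}$$

*Condition (14) implies $E_n$.* Since $x_n\le\sqrt\nu$, we have $b_n-Z\ge x_nS$. Now let $l<n$. Since $\psi(x_n)\le2\psi(x_l)$, we have $b_l-Z>0$. Using $\psi'=v^3$,
$$b_l-Z-x_lS\le4A-\int_{x_l}^{x_n}\{(1+r)v(x)^3-v(x_n)\}\,dx .$$
The integrand is at least $v(x)\{(1+r)v(x)^2-1\}$. By the second condition in (12), this is at least some constant $c>0$. Choose $M>(4A+1)/c$. Then
$$0<b_l-Z<x_lS-1<t(4u_l)S,$$
and so $E_n$ occurs.

*Condition (14) implies $F_n\le u_n/\alpha$.* We have $Z>0$ and $x_nS-rZ\ge(1-r^2)\psi(x_n)-2A$. Also, $\psi(x_n)^2\ge\psi(t_\alpha)^2\sim\nu y/(1+y)$. The normal tail bound and (12) now give
$$F_n\le\exp\left[-\nu\left\{\frac{(1-r^2)y}{2(1+y)}-o(1)\right\}\right]\le e^{-2\varepsilon\nu}\le\Big(\frac{t_\alpha}{x_n}\Big)^\nu\le\frac{u_n}{\alpha},$$
where the last step uses $H\le\nu$.

The right side of (13) is therefore at least $\alpha N/(16d)$, which has order $\alpha\sqrt\nu$. ∎
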